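\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\uin}{\mathbf{u}^{\mathrm{in}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Global Solutions and Convergence to Equilibrium for the Reversible Reaction
$\mathrm{SO}_2+\frac12\mathrm{O}_2\rightleftharpoons\mathrm{SO}_3$
with Singular Kinetics and Unequal Diffusion of Matter and Heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the oxidation of sulfur dioxide in a closed adiabatic catalytic bed in which the three gases and heat diffuse at arbitrary rates. The reaction follows Eklund's law, which is singular when $\mathrm{SO}_2$ or $\mathrm{SO}_3$ is absent. We prove that, in every dimension, each positive initial state gives a unique global classical solution. This solution stays bounded and away from zero, and converges exponentially to an equilibrium determined by the mean of the data. The proof covers a general reversible reaction, under an arithmetic condition on its stoichiometry, with any rate law that has the thermodynamic sign and at most power singularities.
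\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Sulfuric acid and ammonia are both manufactured through a reversible exothermic reaction on a solid catalyst. The classical rate laws for these processes, due to Eklund (see \cite{fogler}) and to Temkin and Pyzhev \cite{tp}, contain negative powers of the partial pressures. A reactor model built on them has a meaning only while these pressures remain positive, and this has to be proved.

Angulo and Contreras \cite{ac} analyzed the oxidation of $\mathrm{SO}_2$ in a spatially uniform bed. Their model consists of two ordinary differential equations, on a rectangle that excludes the singularities. They showed that it is well posed and that each solution tends to a steady state. They noted that gradients occur along the bed, but left them out.

With gradients and unequal diffusivities the system has no comparison principle. Global classical solutions are known for isothermal quadratic kinetics \cite{cgv,souplet,fmt}, and for $\alpha U+\beta V\rightleftharpoons\gamma W$ when two diffusivities are close \cite{fl}; see also the survey \cite{pierre}. For higher orders there are renormalized solutions \cite{fischer}. Classical solvability for polynomial rates is announced in the preprint \cite{kouachi}, but is still listed as open in \cite{akt}. For non-isothermal reversible reactions, with other transport laws than ours, there are global solutions for equal diffusivities \cite{hhmm}, weak and renormalized solutions \cite{fhkm}, and well-posedness near equilibrium \cite{ls}. These works assume rates that stay finite at zero concentration. Weak solutions for a different system with singular sources are constructed in \cite{dm}. We know of no earlier result on global classical solutions for singular reversible kinetics with unequal diffusivities.

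In this work we extend both conclusions of \cite{ac} to a spatially distributed bed, with no restriction on the diffusivities, the dimension or the size of the data (Theorems \ref{t1} and \ref{t2}). We also identify the limit and the exponential rate. The main step is to show that no group of species can vanish at a point in finite time. The usual minimum principle does not give this, because the rate of consumption of a species, divided by its concentration, is unbounded.

Section \ref{s2} sets up the model. Section \ref{s3} describes the steady states and proves global existence, and Section \ref{s4} treats long times. Section \ref{s5} discusses the meaning and limits of the results, and Section \ref{s6} concludes.

\section{Mathematical model}\label{s2}

\subsection{Description of the catalytic system}

For $\mathrm{SO}_2+\frac12\mathrm{O}_2\rightleftharpoons\mathrm{SO}_3$, Eklund's law is
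\begin{equation}\label{eklund}
r=k(T)\sqrt{\frac{p_{\mathrm{SO}_2}}{p_{\mathrm{SO}_3}}}
\left[p_{\mathrm{O}_2}-\left(\frac{p_{\mathrm{SO}_3}}{k_p(T)\,p_{\mathrm{SO}_2}}\right)^2\right],
\end{equation}
where the $p_i$ are partial pressures and $T$ is the temperature. As in \cite{ac},
\[
k_p=e^{11829.44/T-11.24},\qquad k=e^{-97782.22/T-110\ln(1.8T)+912.8}.
\]
For $\mathrm{N}_2+3\mathrm{H}_2\rightleftharpoons2\mathrm{NH}_3$, the Temkin--Pyzhev law is
\begin{equation}\label{temkin}
r=k_+(T)\frac{p_{\mathrm{N}_2}\,p_{\mathrm{H}_2}^{3/2}}{p_{\mathrm{NH}_3}}
-k_-(T)\frac{p_{\mathrm{NH}_3}}{p_{\mathrm{H}_2}^{3/2}},
\qquad k_\pm=A_\pm e^{-E_\pm/T},
\end{equation}
with $A_\pm>0$ and $0<E_+<E_-$. Both are rate laws for a reaction
\[
\sum_{i\in I}\alpha_iA_i\rightleftharpoons\sum_{j\in J}\alpha_jA_j
\]
that is exothermic from left to right. Here $I,J$ are disjoint nonempty finite sets and the $\alpha_i$ are positive real numbers.

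\subsection{Formulation of the mathematical model}

The bed is a bounded connected open set $\Omega\subset\R^n$, $n\ge1$, with smooth, impermeable and insulated boundary. We take the density, the heat capacity and the heat of reaction to be constant, and the partial pressures to be proportional to the concentrations. After a constant factor is absorbed in $r$, the balances of matter and energy are
\begin{equation}\label{balance}
\begin{gathered}
\partial_tp_i-d_i\Delta p_i=-\alpha_ir\quad(i\in I),\qquad
\partial_tp_j-d_j\Delta p_j=\alpha_jr\quad(j\in J),\\
\partial_tT-d_0\Delta T=\gamma r,
\end{gathered}
\end{equation}
with zero normal derivatives on $\partial\Omega$. The constant $\gamma$ and the diffusivities are arbitrary positive numbers.

\subsection{Abstraction of the mathematical model}

Put $u_i=p_i/\alpha_i$ and $u_0=T/\gamma$. Heat is treated as one more product, so we set $J_0=J\cup\{0\}$ and call $I$ and $J_0$ the two \emph{sides}. Let $k$ now denote the number of components, and let $\cP=(0,\infty)^k$. Define $\bs=(s_i)$ by $s_i=-1$ on $I$ and $s_i=1$ on $J_0$, and write $L_d=\partial_t-d\Delta$. Then \eqref{balance} becomes
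\begin{equation}\label{P}
L_{d_i}u_i=s_iR(\bu),\qquad \partial_\nu u_i=0\ \text{ on }\partial\Omega,\qquad
\bu(0)=\uin\in C(\bar\Omega;\cP).
\end{equation}
The \emph{affinity} is
\[
\cA(\bu)=\log K(u_0)+\sum_{i\in I}\alpha_i\log u_i-\sum_{j\in J}\alpha_j\log u_j,
\]
where $K$ is the equilibrium constant in the new variables. With $\alpha(S)=\sum_{i\in S}\alpha_i$, our standing hypotheses are the following.

\begin{itemize}
\item[(H1)] $K$ is smooth on $(0,\infty)$, $K'<0$, $\inf K>0$, and $\lambda^NK(\lambda)\to\infty$ as $\lambda\to0$ for every $N$.
\item[(H2)] $R\in C^2(\cP)$ and $\operatorname{sign}R=\operatorname{sign}\cA$.
\item[(H3)] For some $C_0$ and $m\ge1$,
\[
-C_0\Big(|\bu|+\frac1{\min_{i\in I}u_i}\Big)^m\le R(\bu)\le
C_0\Big(|\bu|+\frac1{\min_{j\in J_0}u_j}\Big)^m.
\]
\item[(H4)] $\alpha(I)\ne\alpha(J)$. If nonempty sets $I'\subset I$ and $J'\subset J$ satisfy $\alpha(I')=\alpha(J')$, then each of them has one element.
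\end{itemize}

The van 't Hoff form $K(\lambda)=K_\infty e^{E/\lambda}$, $E>0$, satisfies (H1). The laws \eqref{eklund} and \eqref{temkin} are positive smooth multiples of $e^{2\cA}-1$ and $e^{\cA}-1$, which gives (H2). Their temperature coefficients are bounded, which gives (H3). Condition (H4) holds for the coefficients $(1,\frac12;1)$ and $(1,3;2)$.

\section{Solutions of the mathematical model}\label{s3}

\subsection{Steady states}

Choose functions $h_i$ with $h_0'=-\log K$ and $h_i'(y)=\alpha_i\log y$ for $i\neq0$. Then $h_i''>0$ and $\cA=-\sum_is_ih_i'(u_i)$. Hence positive solutions satisfy
\begin{equation}\label{entropy}
\frac{d}{dt}\int_\Omega\sum_ih_i(u_i)
=-\sum_id_i\int_\Omega h_i''(u_i)|\nabla u_i|^2-\int_\Omega R\cA\le0.
\end{equation}

\begin{proposition}\label{p1}
The positive steady states of \eqref{P} are the constants in $\Gamma=\{\bu\in\cP:\cA(\bu)=0\}$. For each $\bv\in\cP$, the line $\bv+\R\bs$ meets $\Gamma$ exactly once.
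\end{proposition}

\begin{proof}
For a steady state, every term on the right of \eqref{entropy} vanishes, which gives the first claim. The set of $\xi$ with $\bv+\xi\bs\in\cP$ is a bounded interval $(\xi_-,\xi_+)$, on which $\cA$ has derivative $-\sum_i h_i''<0$. At $\xi_-$ only components of $J_0$ vanish, so $\cA\to+\infty$. At $\xi_+$ only components of $I$ vanish, so $\cA\to-\infty$.
\end{proof}

\subsection{Bounds for the dynamic states}

Standard semilinear theory \cite{lunardi} gives a unique maximal solution of \eqref{P} with values in $\cP$, on an interval $[0,t_*)$. It is classical for $t>0$. If $t_*<\infty$, its values do not stay in a compact subset of $\cP$.

For $t_1<t_*$, let $\cX$ be the class of functions in $C^{5/2,5/4}(\bar\Omega\times[0,t_1])$ with zero normal derivative. After a small shift of time we may assume that each $u_i\in\cX$. We write $\|f\|_\infty$ for the supremum norm and $\|f\|_\sigma=\sup_t\|f(t)\|_{C^\sigma(\bar\Omega)}$. Positive constants $C,c$ may depend on the data, but never on $t_1$.

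The Neumann semigroup $e^{t\Delta}$ is a positive contraction on $C(\bar\Omega)$. For $0\le\sigma'<\sigma<1$ and $t>0$,
\begin{equation}\label{sg1}
\begin{aligned}
\|\Delta e^{t\Delta}f\|_\infty&\le Ct^{-1}e^{-ct}\|f\|_\infty,\\
\|\Delta e^{t\Delta}f\|_{C^{\sigma'}}&\le Ct^{-1+(\sigma-\sigma')/2}e^{-ct}\|f\|_{C^\sigma}.
\end{aligned}
\end{equation}
For bounded $t$ we also have
\begin{equation}\label{sg2}
\begin{gathered}
\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty,\qquad
\|e^{t\Delta}f\|_{C^\sigma}\le C\|f\|_{C^\sigma},\\
\|e^{t\Delta}f-f\|_\infty\le Ct^{\sigma/2}\|f\|_{C^\sigma}.
\end{gathered}
\end{equation}
These are standard consequences of analyticity \cite[Chs.~2--3]{lunardi} and of the spectral gap.

The first lemma passes from one diffusivity to another at a logarithmic cost. It is a supremum-norm form of the duality estimate described in \cite{pierre}. Related logarithmic estimates are used for irreversible reactions in \cite{wang,da}.

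\begin{lemma}\label{l1}
Let $d,d'>0$, $0<\sigma<1$, and $f\in\cX$ with $\|f\|_\infty\le\delta$ and $\|f\|_\sigma\le B$. The solution $z\in\cX$ of $L_dz=L_{d'}f$, $z(0)=f(0)$, satisfies
\[
\|z\|_\infty\le C\delta\log(e+B/\delta),\qquad \|z\|_{\sigma/2}\le CB.
\]
\end{lemma}

\begin{proof}
Schauder theory gives $z\in\cX$. Since $L_d(z-f)=(d-d')\Delta f$,
\[
z(t)=f(t)+(d-d')\int_0^t\Delta e^{d\tau\Delta}f(t-\tau)\,d\tau.
\]
The second bound follows from \eqref{sg1}. For the first, the integrand is at most $Ce^{-c\tau}\min(B\tau^{-1+\sigma/2},\delta\tau^{-1})$. Split the integral at $\tau=\min(1,(\delta/B)^{2/\sigma})$.
\end{proof}

The next lemma says that the reaction has little effect where some component of a given side is small. We prove it by alternating a smooth form of Kato's inequality \cite{kato} with Lemma \ref{l1}. Fix a smooth concave function $\chi$ with $\chi(y)=y$ for $y\le1$ and $\chi$ constant for $y\ge2$.

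\begin{lemma}\label{l2}
Let $S$ be a nonempty subset of one side, and let $s$ be the sign of that side. Suppose $\|\bu\|_\sigma\le B$. For all $d,\delta>0$ there is $z\in\cX$ such that
\[
sR\le L_dz+(sR)^+\,\mathbf 1_{\{\min_{i\in S}u_i>\delta\}},\qquad
\|z\|_\infty\le C\delta\log^k(e+B/\delta).
\]
\end{lemma}

\begin{proof}
Label $S=\{1,\dots,l\}$, let $d_{l+1}$ stand for $d$, and put $\ell=\log(e+B/\delta)$. For $0\le j\le l$ we construct $z_j\in\cX$ and a function $\theta_j$ with values in $[0,1]$ such that
\[
sR-L_{d_{j+1}}z_j\le\theta_j\,sR,\qquad
\|z_j\|_\infty\le C\delta\ell^j,\qquad \|z_j\|_{\sigma/2^j}\le CB,
\]
and such that $\theta_j=0$ wherever $u_i\le\delta$ for some $1\le i\le j$. Start with $z_0=0$ and $\theta_0=1$.

Given $z_{j-1}$, set
\[
v=u_j-z_{j-1},\qquad \delta_j=\delta+\|z_{j-1}\|_\infty,\qquad g=\delta_j\chi(v/\delta_j).
\]
Since $v\ge-\delta_j$, we have $|g|\le2\delta_j$. Also $\|g\|_{\sigma/2^{j-1}}\le CB$. Write $\chi'=\chi'(v/\delta_j)\in[0,1]$. By concavity,
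\[
L_{d_j}g\ge\chi'L_{d_j}v=\chi'\,(sR-L_{d_j}z_{j-1}),
\]
and therefore
\[
sR-L_{d_j}(z_{j-1}+g)\le(1-\chi')(sR-L_{d_j}z_{j-1})\le(1-\chi')\theta_{j-1}\,sR.
\]
Put $\theta_j=(1-\chi')\theta_{j-1}$. Where $u_j\le\delta$ we have $v\le\delta_j$, so $\theta_j=0$. Lemma \ref{l1} provides $z_j$ with $L_{d_{j+1}}z_j=L_{d_j}(z_{j-1}+g)$ and the required bounds. Finally take $z=z_l$.
\end{proof}

From now on $\sigma=1/(2m+2)$.

\begin{proposition}\label{p2}
On $\bar\Omega\times[0,t_*)$ the solution is bounded, and
\begin{equation}\label{holder}
|\bu(x,t)-\bu(x',t')|\le C\big(|x-x'|^\sigma+|t-t'|^{\sigma/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
On $[0,t_1]$ put $M=2+\|\bu\|_\infty$ and $B=M+\|\bu\|_\sigma$.

We first bound $B$ in terms of $M$. Let $0<h\le\min(1,t)$ and $\delta=h^{2\sigma}$. Apply Lemma \ref{l2} to each of the two sides with $d=d_i$. By (H3),
\[
-L_{d_i}z_--C(M/\delta)^m\le R\le L_{d_i}z_++C(M/\delta)^m,
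\]
where $\|z_\pm\|_\infty\le C\delta\log^k(e+B/\delta)$. Insert this in Duhamel's formula on $[t-h,t]$. Since the semigroup is positive and $h\delta^{-m}=h^{2\sigma}$, we get
\begin{equation}\label{duh}
\|u_i(t)-e^{d_ih\Delta}u_i(t-h)\|_\infty\le CM^m(\log B)^kh^\sigma.
\end{equation}
For $|x-x'|\le1$ choose $h=\min(t,|x-x'|)$. Use the gradient bound in \eqref{sg2} if $h<t$, and the H\"older bound if $h=t$. This gives
\[
|u_i(x,t)-u_i(x',t)|\le CM^m(\log B)^k|x-x'|^\sigma.
\]
Hence $B\le CM^m(\log B)^k$, and so $B\le CM^{2m}$.

We now bound $M$. If $\alpha(I)>\alpha(J)$, then $R<0$ implies
\[
(\inf K)\big(\min\nolimits_Iu_i\big)^{\alpha(I)}\le M^{\alpha(J)}.
\]
If $\alpha(I)<\alpha(J)$, then $R>0$ implies that $u_0\le1$ or
\[
\big(\min\nolimits_Ju_j\big)^{\alpha(J)}\le K(1)M^{\alpha(I)}.
\]
In both cases there are a side $S$, with sign $s$, and an exponent $\vartheta\in(0,1)$ such that $sR\le0$ wherever $\min_Su_i>CM^\vartheta$.

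For $i\in S$, Lemma \ref{l2} gives $z$ with $L_{d_i}(u_i-z)\le0$ and $\|z\|_\infty\le CM^\vartheta\log^kM$. The maximum principle yields $u_i\le CM^\vartheta\log^kM$. For $j$ on the other side, Lemma \ref{l1} with $f=u_i$ gives $z'$ with $L_{d_j}(u_j+z')=0$ and $\|z'\|_\infty\le CM^\vartheta\log^{k+1}M$. Thus $M\le CM^\vartheta\log^{k+1}M$.

It follows that $M$ and $B$ are bounded independently of $t_1$. The estimate in time follows from \eqref{duh} and \eqref{sg2}.
\end{proof}

\begin{proposition}\label{p3}
The temperature is bounded away from zero on $\bar\Omega\times[0,t_*)$.
\end{proposition}

\begin{proof}
Let $0<\lambda\le\min u_0(\cdot,0)$. Where $u_0\le\lambda$ and $R<0$, we have $K(\lambda)(\min_Iu_i)^{\alpha(I)}\le C$. By (H1), this forces $\min_Iu_i\le\lambda^2$ if $\lambda$ is small. Lemma \ref{l2} with $S=I$ and $\delta=\lambda^2$ gives $z$ such that $L_{d_0}(u_0+z)\ge0$ on $\{u_0\le\lambda\}$ and
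\[
\|z\|_\infty\le C\lambda^2\log^k(1/\lambda)\le\lambda/4,
\]
again for small $\lambda$. The function $w=(3\lambda/4-u_0-z)^+$ vanishes at $t=0$ and outside $\{u_0\le\lambda\}$. Multiplying the inequality by $w$ and integrating shows that $w=0$. Hence $u_0\ge\lambda/2$.
\end{proof}

\subsection{Existence and uniqueness of the dynamic states}

In this subsection we suppose that $t_*<\infty$ and derive a contradiction. By \eqref{holder}, $\bu$ extends continuously to $t=t_*$. Let
\[
Z(x)=\{i:\ u_i(x,t_*)=0\}.
\]
By Proposition \ref{p3}, $Z(x)\subset I\cup J$. By maximality, $Z(x)$ is nonempty for some $x$.

We use test functions that shrink to a point $(x_0,t_*)$, in the manner of the barriers of Krylov and Safonov \cite{ks}. Write $\tau=t_*-t$. For $x_0\in\Omega$ put $q(x)=|x-x_0|^2$. For $x_0\in\partial\Omega$ put
\[
q(x)=\operatorname{dist}(x,\partial\Omega)^2+|\pi(x)-x_0|^2,
\]
where $\pi$ is the nearest-point projection on $\partial\Omega$. Near $x_0$ the function $q$ is smooth, equals $|x-x_0|^2+O(|x-x_0|^3)$, and satisfies
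\begin{equation}\label{q}
\partial_\nu q=0,\qquad \Delta q=2n+O(\sqrt q),\qquad |\nabla q|^2=4q\,(1+O(\sqrt q)).
\end{equation}

\begin{lemma}\label{l3}
Let $d,\varepsilon>0$. If $A$ and $\kappa$ are large enough, both functions
\[
\varphi=\tau^{-n/2-\varepsilon}e^{-q/(4d\tau)}\Big(1-\frac q{A\tau}\Big)_+^3,\qquad
\tilde\varphi=\tau^{-\kappa}\Big(1-\frac q\tau\Big)_+^3
\]
satisfy $(\partial_t+d\Delta)\,\cdot\,\ge0$ for all small $\tau>0$.
\end{lemma}

\begin{proof}
Put $y=q/\tau$ and $\psi(y)=(1-y/A)_+^3$. Note that $|\psi'|\le C_A(\psi+y\psi'')$. By \eqref{q},
\begin{multline*}
\tau^{n/2+\varepsilon+1}e^{y/(4d)}(\varphi_t+d\Delta\varphi)\\
=\varepsilon\psi+(2nd-y)\psi'+4dy\psi''+O_A(\sqrt\tau)\,(\psi+y\psi'').
\end{multline*}
The term $(2nd-y)\psi'$ is nonnegative for $y\ge2nd$. For $y\le2nd\le A/2$ it is at least $-12nd\,\psi/A$, which is at least $-\varepsilon\psi/2$ when $A$ is large. This proves the claim for $\varphi$.

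With $\psi=(1-y)_+^3$ and $\tau$ small we have similarly
\[
\tau^{\kappa+1}(\tilde\varphi_t+d\Delta\tilde\varphi)\ge\kappa\psi-C|\psi'|+2dy\psi''.
\]
For large $\kappa$, the first term dominates $C|\psi'|$ when $y\le1/2$. When $y\geq 1/2$, the first and last terms together dominate it, by the arithmetic--geometric mean inequality.
\end{proof}

Both functions have zero normal derivative. So for $\phi=\varphi$ or $\tilde\varphi$, and $v\in\cX$,
\begin{equation}\label{test}
\frac d{dt}\int_\Omega v\phi=\int_\Omega(L_dv)\phi+\int_\Omega v\,(\phi_t+d\Delta\phi).
\end{equation}
We fix $\varepsilon=\sigma/4$. Since $\int_\Omega\varphi\le C\tau^{-\varepsilon}$, estimate \eqref{holder} gives
\begin{equation}\label{tozero}
\int_\Omega u_i\varphi=O(\tau^{\sigma/4})\longrightarrow0\qquad\text{for } i\in Z(x_0).
\end{equation}

\begin{proposition}\label{p4}
If $Z=Z(x_0)$ is nonempty, then it meets both $I$ and $J$, and $\alpha(Z\cap I)=\alpha(Z\cap J)$.
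\end{proposition}

\begin{proof}
Suppose first that $Z$ lies in one side. At $(x_0,t_*)$ the affinity tends to $-\infty$ if $Z\subset I$, and to $+\infty$ if $Z\subset J$. In either case $L_{d_i}u_i\ge0$ near this point, for $i\in Z$. By \eqref{test} with $d=d_i$, the positive quantity $\int u_i\varphi$ is nondecreasing in $t$. This contradicts \eqref{tozero}.

Suppose now that $Z$ meets both sides with unequal total coefficients. Call its two parts $Z_+$ and $Z_-$, where
\[
\mu:=\alpha(Z_+)/\alpha(Z_-)>1,
\]
and let $s$ be the sign of the side containing $Z_-$. Near $(x_0,t_*)$ the components outside $Z$ are bounded above and below. By (H2), in such a neighborhood
\begin{equation}\label{gain}
sR>0\quad\Longrightarrow\quad\min_{j\in Z_-}u_j\le C\Big(\max_{i\in Z}u_i\Big)^\mu.
\end{equation}
For $A\ge2$ define
\[
D(A,\tau)=\{(x,t):\ x\in\bar\Omega,\ |x-x_0|^2\le A\tau,\ \tau/A\le t_*-t\le A\tau\}.
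\]
Say that the zero has \emph{order $N$} if $\sup_{D(A,\tau)}u_i=O(\tau^N)$ as $\tau\to0$, for all $i\in Z$ and all $A$. By \eqref{holder} it has order $\sigma/2$. We show that order $N\ge\sigma/2$ implies order $N'$ whenever $N<N'<\mu N$.

Fix $N_1\in(N',\mu N)$. By \eqref{gain} we may use Lemma \ref{l2} with $S=Z_-$ and $\delta=C_A\tau^{\mu N}$. Thus for all $A,d$ and all small $\tau$ there is $z$ with
\begin{equation}\label{zloc}
sR\le L_dz\ \text{ in }D(A,\tau),\qquad \|z\|_\infty=O(\tau^{N_1}).
\end{equation}

\emph{Step 1: averages on $Z_+$.} Let $i\in Z_+$. Take $\varphi$ with $d=d_i$ and any large $A$, and let $Y(\tau)$ be the value of $\int u_i\varphi$ at time $t_*-\tau$. Between the times $t_*-\tau$ and $t_*-\tau/2$, the support of $\varphi$ lies in $D(2A,\tau)$. With $z$ from \eqref{zloc} for this set, the function $v=u_i+z+\|z\|_\infty$ is nonnegative and satisfies $L_{d_i}v\ge0$ there. So \eqref{test} gives
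\[
Y(\tau)\le Y(\tau/2)+C\tau^{N_1-\varepsilon}.
\]
Summing over $\tau,\tau/2,\dots$ and using \eqref{tozero}, we get $Y(\tau)=O(\tau^{N_1-\varepsilon})$. Now $\varphi\ge c\tau^{-n/2-\varepsilon}$ on $\{q\le A\tau/2\}$, and $A$ is arbitrarily large. Hence
\begin{equation}\label{avg}
\int_{\Omega\cap\{|x-x_0|^2\le A\tau\}}u_i(x,t_*-\tau)\,dx=O(\tau^{n/2+N_1})\qquad\text{for every }A.
\end{equation}

\emph{Step 2: averages on $Z_-$.} Let $j\in Z_-$ and $i\in Z_+$, and take $\varphi$ with $d=d_j$. Since $L_{d_i}u_i+L_{d_j}u_j=0$, formulas \eqref{test} and \eqref{avg} give
\[
\frac d{dt}\int_\Omega(u_i+u_j)\varphi\ge\int_\Omega u_i\,(\varphi_t+d_i\Delta\varphi)
\ge-C\tau^{N_1-\varepsilon-1}.
\]
Integrate up to $t_*$ and use \eqref{tozero}. This gives $\int u_j\varphi=O(\tau^{N_1-\varepsilon})$, so \eqref{avg} holds for $u_j$ as well. Therefore the mean of each component in $Z$ over $D(A,\tau)$ is $O(\tau^{N_1})$, for every $A$.

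\emph{Step 3: pointwise bounds.} We use Moser's local estimate \cite[Ch.~VI]{lieberman}. If $L_dv\le0$ in $D(2A,\tau)$ and $\partial_\nu v=0$, it states that
\[
\sup_{D(A,\tau)}v\le\frac{C_A}{|D(2A,\tau)|}\iint_{D(2A,\tau)}v^+.
\]
For $j\in Z_-$, apply it to $u_j-z$, with $z$ from \eqref{zloc} and $d=d_j$. This gives $\sup_{D(A,\tau)}u_j=O(\tau^{N_1})$ for every $A$.

Now let $i\in Z_+$ and fix $j\in Z_-$. Choose $\lambda=C\tau^{N_1}\ge\sup_{D(2A,\tau)}u_j$. The function $f=\lambda\chi(u_j/\lambda)$ equals $u_j$ in $D(2A,\tau)$. Lemma \ref{l1} gives $z'$ with $L_{d_i}z'=L_{d_j}f$ and $\|z'\|_\infty=O(\tau^{N_1}\log(1/\tau))$. Then $L_{d_i}(u_i+z')=0$ in $D(2A,\tau)$, and Moser's estimate gives $\sup_{D(A,\tau)}u_i=O(\tau^{N'})$. So the zero has order $N'$.

By iteration the zero has every order. Take $i\in Z_+$, $j\in Z_-$, and $\kappa$ so large that $\tilde\varphi$ satisfies Lemma \ref{l3} for both $d_i$ and $d_j$. By \eqref{test}, the positive quantity $\int(u_i+u_j)\tilde\varphi$ is nondecreasing in $t$. But it is $O(\tau^{N+n/2-\kappa})$ for every $N$, a contradiction.
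\end{proof}

By (H4), every nonempty $Z(x)$ is now a pair $\{i,j\}$ with $i\in I$, $j\in J$ and $\alpha_i=\alpha_j$. In the oxidation of sulfur dioxide this is the pair $\{\mathrm{SO}_2,\mathrm{SO}_3\}$. Here \eqref{gain} gives no gain in the exponent, and we use a Lyapunov function instead. The device of multiplying by a convex weight of small oscillation comes from \cite{hy,bar}.

Fix such a pair. Write $\bu=(a,b,y)$ with $a=u_i$ and $b=u_j$, and correspondingly $\bs=(-1,1,\bs')$. Since $\alpha_i=\alpha_j$, there is a smooth positive function $\rho$ with
\[
\operatorname{sign}R=\operatorname{sign}\big(\rho(y)\,a-b\big).
\]
Let $D=\operatorname{diag}(d_l)$, and for a function $\Phi(\bu)$ put
\[
\cQ_\Phi(\xi)=\sum_{l,l'}d_l\,\partial_l\partial_{l'}\Phi\;\xi_l\xi_{l'}.
\]

\begin{lemma}\label{l4}
Let $p\ge1$ and $E=a^{-p}+b^{-p}$. Let $\bu^*=(0,0,y^*)$, where all entries of $y^*$ are positive. For large $\Lambda$ there is a smooth function $\Phi$ on $\{\bu\in\cP:|\bu-\bu^*|<1/\Lambda\}$ such that, for all $\xi\in\R^k$,
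\[
cE\le\Phi\le CE,\qquad R\;\bs\cdot\nabla\Phi\le0,\qquad
|\nabla\Phi\cdot D\xi|^2\le CE\,\cQ_\Phi(\xi).
\]
\end{lemma}

\begin{proof}
Choose $b_0>0$ small. For $b\le b_0/2$ and $|y-y^*|\le b_0$ define
\[
G(b,y)=p\int_b^{b_0}v^{-p-1}\rho\big(y+(v-b)\bs'\big)^{p+1}\,dv,\qquad \Psi=a^{-p}+G.
\]
The integrand is constant in the direction $\bs$. Therefore
\[
\bs\cdot\nabla\Psi=p\big(a^{-p-1}-\rho(y)^{p+1}b^{-p-1}\big),
\]
and so $R\;\bs\cdot\nabla\Psi\le0$. As $b\to0$, the function $G$ is comparable to $b^{-p}$, and
\begin{gather*}
G_y,\ G_{yy}=O(b^{-p}),\qquad G_b,\ G_{by}=O(b^{-p-1}),\\
G_{bb}=p(p+1)\rho(y)^{p+1}b^{-p-2}+O(b^{-p-1}).
\end{gather*}
Put $P(\xi)=a^{-p-2}\xi_a^2+b^{-p-2}\xi_b^2$. Young's inequality gives, near $\bu^*$ and for some $c_1>0$,
\begin{equation}\label{Psi}
\begin{gathered}
\cQ_\Psi\ge2c_1P-CE|\xi|^2,\\
|\nabla\Psi\cdot\xi|+|\nabla\Psi\cdot D\xi|\le C\big((EP)^{1/2}+E|\xi|\big).
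\end{gathered}
\end{equation}

Next let $W=\Lambda_0(a+b)^2+|y-y^*-b\bs'|^2$. Then $\bs\cdot\nabla W=0$ and
\[
\tfrac12\cQ_W=\Lambda_0(\xi_a+\xi_b)(d_i\xi_a+d_j\xi_b)
+\sum_{l\ne i,j}(\xi_l-s_l\xi_b)(d_l\xi_l-d_js_l\xi_b).
\]
Fix $\Lambda_0$ so large that this form is positive definite on each of the hyperplanes $\xi_a=0$ and $\xi_b=0$. Then $\cQ_W\ge c|\xi|^2-C\min(\xi_a^2,\xi_b^2)$. Since $E\min(\xi_a^2,\xi_b^2)\le(a+b)^2P$, we obtain
\begin{equation}\label{W}
\Psi\cQ_W\ge cE|\xi|^2-C(a+b)^2P.
\end{equation}

Set $\Phi=(1+\Lambda W)\Psi$. For $|\bu-\bu^*|<1/\Lambda$ we have
\[
\Lambda W+\Lambda(a+b)^2\le C/\Lambda,\qquad \Lambda|\nabla W|\le C,
\]
with $C$ independent of $\Lambda$. The first two assertions follow. Moreover,
\[
\cQ_\Phi=(1+\Lambda W)\cQ_\Psi+\Lambda\Psi\cQ_W
+\Lambda\big[(\nabla W\cdot D\xi)(\nabla\Psi\cdot\xi)+(\nabla W\cdot\xi)(\nabla\Psi\cdot D\xi)\big].
\]
By \eqref{Psi} and \eqref{W}, for large $\Lambda$,
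\[
\cQ_\Phi\ge(2c_1-C/\Lambda)P+(c\Lambda-C)E|\xi|^2-C|\xi|(EP)^{1/2}\ge c_1P+E|\xi|^2.
\]
Since $|\nabla\Phi\cdot D\xi|\le C((EP)^{1/2}+E|\xi|)$, the last assertion follows.
\end{proof}

\begin{proposition}\label{p5}
No pair $\{i,j\}$ occurs as a set $Z(x)$.
\end{proposition}

\begin{proof}
Suppose that $F=\{x\in\bar\Omega:a(x,t_*)=b(x,t_*)=0\}$ is nonempty. It is compact, and by Proposition \ref{p4} and (H4) all other components are positive on $F\times\{t_*\}$. Fix $p\ge n/\sigma$, and apply Lemma \ref{l4} at $\bu(x,t_*)$ for each $x\in F$.

By continuity and compactness, we find $t_2<t_*$, finitely many functions $\Phi_l$ from that lemma, and smooth cutoffs $\zeta_l(x)$ with the following properties:
\begin{itemize}
\item on $\operatorname{supp}\zeta_l\times[t_2,t_*)$ the solution takes values in the domain of $\Phi_l$, and $y$ is bounded away from zero;
\item $\sum_l\zeta_l^2\ge1$ on a relatively open set $V\supset F$.
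\end{itemize}
Let $\Sigma=\bigcup_l\operatorname{supp}\zeta_l\subset\bar\Omega$. For $x\in\Sigma\setminus V$, the set $Z(x)$ is a proper subset of $\{i,j\}$, so it is empty by Proposition \ref{p4}. Hence $E$ is bounded on the compact set $(\Sigma\setminus V)\times[t_2,t_*]$.

Integration by parts, Lemma \ref{l4} and Young's inequality give
\begin{align*}
\frac d{dt}\int_\Omega\zeta_l^2\Phi_l(\bu)
&\le-\sum_{h=1}^n\int_\Omega\Big[\zeta_l^2\cQ_{\Phi_l}(\partial_{x_h}\bu)
+2\zeta_l\,\partial_{x_h}\zeta_l\;\nabla\Phi_l\cdot D\partial_{x_h}\bu\Big]\\
&\le C\int_\Omega|\nabla\zeta_l|^2E.
\end{align*}
The sum $Y=\sum_l\int\zeta_l^2\Phi_l(\bu)$ satisfies $Y\ge c\int_VE$. Thus
\[
Y'\le C\int_\Sigma E\le CY+C,
\]
and $Y$ is bounded up to $t_*$. By Fatou's lemma, $\int_Va(x,t_*)^{-p}\,dx<\infty$. But \eqref{holder} gives $a(x,t_*)\le C|x-x_0|^\sigma$ for $x_0\in F$, so this integral diverges.
\end{proof}

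Propositions \ref{p4} and \ref{p5} show that every $Z(x)$ is empty, which contradicts $t_*<\infty$. We have proved the following result.

\begin{theorem}\label{t1}
Assume (H1)--(H4). For every $n\ge1$, all positive diffusivities and every $\uin\in C(\bar\Omega;\cP)$, problem \eqref{P} has a unique solution in $C(\bar\Omega\times[0,\infty);\cP)$ that is classical for $t>0$. It is bounded, its temperature is bounded away from zero, and it satisfies \eqref{holder} for $t,t'\ge1$.
\end{theorem}

\section{Behavior of the dynamic states for long times}\label{s4}

Let a bar denote the mean over $\Omega$. Integrating \eqref{P} gives
\[
\bar\bu(t)=\bar\bu(0)+\xi(t)\bs,\qquad \xi'=\overline{R(\bu)}.
\]
Let $\bu^e=\bar\bu(0)+\xi^e\bs$ be the unique point of $\Gamma$ on this line (Proposition \ref{p1}). Put $H=\operatorname{diag}(h_i''(u_i^e))$ and $\beta=-\bs\cdot\nabla R(\bu^e)$. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$.

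\begin{theorem}\label{t2}
Under the hypotheses of Theorem \ref{t1}, the solution stays in a compact subset of $\cP$ for all $t\ge0$, and $\bu(t)\to\bu^e$ uniformly on $\bar\Omega$. If $\beta>0$, then
\[
\|\bu(t)-\bu^e\|_\infty\le Ce^{-\omega t},
\]
where
\begin{equation}\label{omega}
\omega=\min\left\{\beta,\ \min_{\bv\in\R^k\setminus\{0\}}
\frac{\lambda_1\,\bv\cdot HD\bv+\beta\,(H\bs\cdot\bv)^2/(H\bs\cdot\bs)}{\bv\cdot H\bv}\right\}.
\end{equation}
This number is the spectral gap of the linearized problem in the stoichiometric class of $\bu^e$, and $\omega\ge\min\{\beta,\lambda_1\min_id_i\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{t1}, each $h_i(u_i)$ is bounded below and $h_i''(u_i)\ge c>0$. So \eqref{entropy} and Poincar\'e's inequality give $\int_1^\infty\|\bu-\bar\bu\|_{L^2}^2\,dt<\infty$. Together with \eqref{holder}, this yields
\[
\|\bu(t)-\bar\bu(t)\|_\infty\to0.
\]

Let $(\xi_-,\xi_+)$ be the interval in the proof of Proposition \ref{p1}, and fix $\xi_1\in(\xi^e,\xi_+)$. The closed segment $\{\bar\bu(0)+\xi\bs:\xi_1\le\xi\le\xi_+\}$ has a neighborhood in which $\cA<0$ at all points of $\cP$. This includes its endpoint, where only reactants vanish and $\cA\to-\infty$. Hence, for large $t$, we have $\xi'(t)<0$ whenever $\xi(t)\ge\xi_1$. So $\xi(t)$ stays away from $\xi_+$, and by the same argument from $\xi_-$. It follows that $\bu$ stays in a compact subset of $\cP$.

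Since $R$ is uniformly continuous on compact subsets of $\cP$,
\[
\xi'=R(\bar\bu(0)+\xi\bs)+o(1).
\]
The first term has the sign of $\xi^e-\xi$. Hence $\xi\to\xi^e$, and $\bu(t)\to\bu^e$ uniformly.

Assume $\beta>0$. As $R$ vanishes on $\Gamma$, the vector $\nabla R(\bu^e)$ is parallel to $\nabla\cA(\bu^e)=-H\bs$. Therefore $\bv=\bu-\bu^e$ solves
\[
\bv_t=\mathcal L\bv+O(|\bv|^2)\,\bs,\qquad
\mathcal L\bv=D\Delta\bv-\beta\,\frac{H\bs\cdot\bv}{H\bs\cdot\bs}\,\bs.
\]
With Neumann conditions, $\mathcal L$ is self-adjoint for the product $\int_\Omega\bv\cdot H\mathbf w$. It leaves invariant the space $\mathcal V$ of functions whose mean lies in $\R\bs$. Both $\bv$ and the remainder belong to $\mathcal V$.

Expand in Neumann eigenfunctions. In $\mathcal V$, the constant mode of $-\mathcal L$ has eigenvalue $\beta$. The least eigenvalue among the other modes is the second number in \eqref{omega}. Using the smoothing from $L^2$ to $L^\infty$ over a unit time, we get $\|e^{t\mathcal L}\mathbf w\|_\infty\le Ce^{-\omega t}\|\mathbf w\|_\infty$ on $\mathcal V$. Thus
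\[
\|\bv(t)\|_\infty\le Ce^{-\omega(t-t_2)}\|\bv(t_2)\|_\infty
+C\int_{t_2}^te^{-\omega(t-t')}\|\bv(t')\|_\infty^2\,dt'.
\]
Since $\bv\to0$, Gronwall's lemma with $t_2$ large gives $\|\bv(t)\|_\infty\le Ce^{-3\omega t/4}$. Inserting this bound in the integral gives the rate $\omega$.
\end{proof}

The laws \eqref{eklund} and \eqref{temkin} are positive multiples of $e^{2\cA}-1$ and $e^\cA-1$, so both have $\beta>0$.

\begin{corollary}
Consider \eqref{balance} with Eklund's law or with the Temkin--Pyzhev law, for any positive diffusivities and any positive continuous initial state. There is a unique global classical solution. Its partial pressures and temperature remain between two positive constants, and converge uniformly to equilibrium at the rate \eqref{omega}.
\end{corollary}

\section{Brief discussion}\label{s5}

In a closed bed, the model allows no thermal runaway, no cooling to absolute zero, and no exhaustion of a gas at any point. The singularities of the rate law are therefore never reached, and no cutoff is needed. The final state depends only on the mean of the initial state. The diffusivities and the catalyst affect only the approach to it.

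For constant data, \eqref{balance} is the model of \cite{ac} with the volume change neglected and with constant heat capacity and heat of reaction. In the uniform setting these refinements do not change the structure of the problem. The equation for $dT/dX$, where $X$ is the conversion, is separable, so each orbit is still governed by one scalar equation. We have not treated them in the presence of diffusion. Nor do we treat flow through the bed, or data in which a species is absent.

Condition (H4) also holds for the synthesis of methanol from $\mathrm{CO}$ or $\mathrm{CO}_2$, and for the methanation of either gas. Its first part is used only for the upper bound. Its second part is used only to exclude a set $Z$ of three or more species with $\alpha(Z\cap I)=\alpha(Z\cap J)$. That part can be dropped if, near each boundary point of $\cP$ with such a zero set, some $i\in Z$ satisfies $s_iR\ge-Cu_i$. Indeed, the first paragraph of the proof of Proposition \ref{p4} then applies to $e^{Ct}u_i$. For general singular rate laws we do not decide whether this part of (H4) is necessary.

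\section{Conclusions}\label{s6}

The well-posedness and convergence found in \cite{ac} for a uniform bed persist when matter and heat diffuse at arbitrary rates, in every dimension and for all positive data. The proofs of existence and convergence use only the sign of the rate, power bounds on its size, and conditions (H1) and (H4) on the equilibrium law. They therefore apply to other singular catalytic rate laws, including that of ammonia synthesis. The limit is the unique equilibrium compatible with the conserved quantities, and for both classical laws the convergence is exponential, at the rate of the linearized problem.

\end{document}
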